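\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,enumerate,xcolor}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ASM}{\mathrm{ASM}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\leqb}{\leq_{\mathsf B}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\title{Row Exchanges and Cohen--Macaulay ASM Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Escobar, Klein, and Weigandt conjectured that a lower interval in the weak order on alternating sign matrices is graded if and only if all of the associated ASM varieties are Cohen--Macaulay. The proof in a recent article of Defant passes through a Gr\"obner degeneration to a union of subword complexes. We give a direct proof, over any field, that uses neither degenerations nor simplicial complexes. By induction and one determinantal identity, the obstruction to Cohen--Macaulayness is symmetric in the rows of the generic matrix. It does not involve the last row, so it involves no row, and this forces it to vanish.
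\end{abstract}

\maketitle

\section{Introduction}

\subsection{The ASM Weak Order}
Let $\ASM_n$ denote the set of $n\times n$ alternating sign matrices. We encode $A\in\ASM_n$ by its \dfn{rank function} $\rk_A(i,j)=\sum_{a\leq i,\,b\leq j}A_{a,b}$, where $0\leq i,j\leq n$. By \cite[Lemma~1]{RR86}, the functions $r$ that arise in this way are exactly those satisfying
\begin{equation}\label{eq:rank}
\begin{gathered}
r(0,j)=r(j,0)=0,\qquad r(n,j)=r(j,n)=j,\\
r(i,j)-r(i-1,j)\in\{0,1\},\qquad r(i,j)-r(i,j-1)\in\{0,1\}.
\end{gathered}
\end{equation}
In the \dfn{Bruhat order}, $A\leqb B$ means that $\rk_A\geq\rk_B$ entrywise. The least element is the identity matrix $e$. We identify $w\in S_n$ with the matrix whose $1$'s are in the positions $(w(j),j)$, so that $s_iw$ is $w$ with rows $i$ and $i+1$ exchanged. Write $\ell(w)$ for the number of inversions of $w$, and put
\[\Psi(A)=\{w\in S_n:A\leqb w\}.\]
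Lascoux and Sch\"utzenberger \cite{LS96} showed that $\Psi(A)$ determines $A$. We write $\min(\Psi(A))$ for its set of Bruhat-minimal elements.

For $i\in[n-1]$, let $\tau_i(A)$ be the alternating sign matrix whose rank function agrees with $\rk_A$ outside row $i$ and is as large in row $i$ as \eqref{eq:rank} allows:
\begin{equation}\label{eq:tau}
\rk_{\tau_i(A)}(i,j)=\min\{\rk_A(i-1,j)+1,\ \rk_A(i+1,j)\}.
\end{equation}
The \dfn{ASM weak order} $\leq_{\mathsf L}$ is generated by the relations $\tau_i(A)\leq_{\mathsf L}A$. Hamaker and Reiner \cite{HR20} introduced it using monotone triangles; the description by rank functions is due to Escobar, Klein, and Weigandt \cite{EKW25,EKW26}.\footnote{The equality \eqref{eq:defant} below shows that this is also the order of \cite[Definition~1.2]{Def26}. Using columns in place of rows amounts to transposing all matrices, which does not affect our statements.}

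\subsection{ASM Varieties}
Let $\mathbb K$ be any field, and let $R$ be the polynomial ring over $\mathbb K$ in the entries of a generic $n\times n$ matrix $Z=(z_{i,j})$. Write $Z_{[i],[j]}$ for the northwest $i\times j$ corner of $Z$ and $I_t(Z_{[i],[j]})$ for the ideal of its $t\times t$ minors, which is zero if $t>\min\{i,j\}$. The \dfn{ASM ideal}
\[I_A=\sum_{i,j\in[n]}I_{\rk_A(i,j)+1}(Z_{[i],[j]})\]
cuts out the \dfn{ASM variety} $X_A$. We use the following description of $X_A$, due to Fulton \cite{Ful92} for permutations and to Weigandt \cite[Proposition~5.4]{Wei17} in general.
\begin{itemize}
\item[(V1)] The irreducible components of $X_A$ are the varieties $X_w$ with $w\in\min(\Psi(A))$, and $X_w$ has codimension $\ell(w)$.
\item[(V2)] The ideal $I_A$ is radical.
\end{itemize}

Our goal is a new proof of the next result, which is \cite[Theorem~1.3]{Def26}.

\begin{theorem}\label{thm:main}
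For each $A\in\ASM_n$, these four conditions are equivalent:
\begin{enumerate}[(i)]
\item the weak order interval $[e,A]_{\mathsf L}$ is graded;
\item $\ell$ is constant on $\min(\Psi(B))$ for each $B\in[e,A]_{\mathsf L}$;
\item $X_B$ is equidimensional for each $B\in[e,A]_{\mathsf L}$;
\item $X_B$ is Cohen--Macaulay for each $B\in[e,A]_{\mathsf L}$.
\end{enumerate}
\end{theorem}

The equivalence of the first three conditions is due to Escobar, Klein, and Weigandt, and the addition of (iv) was their Conjecture~3.21 in \cite{EKW25}. The only earlier proof of the conjecture that we know is the one in Defant's article, which he credits to ChatGPT~5.4 Pro. That proof shows that certain unions of subword complexes are vertex-decomposable, so their Stanley--Reisner rings are Cohen--Macaulay. It then returns to $X_B$ by means of the Gr\"obner degeneration theorem of Knutson and Miller \cite{KM05} and its extension to ASM ideals \cite{AFHKKL}. We need none of these steps. (We also do not recover the vertex-decomposability, which Defant establishes for all Coxeter groups.)

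\subsection{A Cohen--Macaulay Criterion}
We deduce Theorem~\ref{thm:main} by induction from the following criterion. Its proof uses only expansions of determinants and textbook commutative algebra.

\begin{theorem}\label{thm:criterion}
Let $A\in\ASM_n$. Suppose that for each $i\in[n-1]$ with $\tau_i(A)\neq A$, the ring $R/I_{\tau_i(A)}$ is Cohen--Macaulay and $\hgt I_{\tau_i(A)}<\hgt I_A$. Then $R/I_A$ is Cohen--Macaulay.
\end{theorem}

Here is the idea. Exchanging rows $i$ and $i+1$ either fixes $X_A$ or moves it to a linearly equivalent divisor in the Cohen--Macaulay variety $X_{\tau_i(A)}$. Two such divisors fail to be Cohen--Macaulay at the same points. The bad locus of $X_A$ is therefore stable under all permutations of the rows. Since $I_A$ places no condition on the last row, the bad locus places no condition on any row. It is not the whole matrix space, so it is empty.

This argument has two antecedents. The plan of inducting along weak order and proving that Ext modules vanish because their supports are too symmetric comes from Brion \cite[Theorem~2]{Bri03}, who builds on a descending induction of Seshadri. Brion treats irreducible varieties containing no orbit of the ambient group, and he obtains the symmetry from normality and duality for a $\mathbb P^1$-bundle. An ASM variety can be reducible, and it always contains the orbit $\{0\}$. We obtain the symmetry instead from an isomorphism of the kind used in biliaison \cite{Har07}. Similar isomorphisms were constructed by Gorla \cite{Gor07} for ladder determinantal ideals and by Klein and Rajchgot \cite{KR21} for Schubert determinantal ideals. In those works, an ideal is compared with a simpler ideal. Here it is compared with a copy of itself.

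\subsection{Outline}
Section~\ref{sec:rows} proves Theorem~\ref{thm:criterion}, and Section~\ref{sec:CM} proves all of the equivalences in Theorem~\ref{thm:main}. The usual proofs of (V2) rely on Gr\"obner bases or Frobenius splitting. To show that our argument does not depend on these tools even indirectly, Section~\ref{sec:components} gives short proofs of the parts of (V1) and (V2) that we use. A reader who accepts those two facts can skip it.

\section{Exchanging Rows}\label{sec:rows}

We need two standard facts about a proper homogeneous ideal $I\subseteq R$; see \cite[Chapters~1 and~2]{BH98}.
\begin{itemize}
\item[(C1)] The ring $R/I$ is Cohen--Macaulay if and only if $\Ext_R^k(R/I,R)=0$ for all $k>\hgt I$.
\item[(C2)] If $R/I$ is Cohen--Macaulay, then every associated prime of $I$ has height $\hgt I$.
\end{itemize}

Let $\sigma_i$ be the $\mathbb K$-algebra automorphism of $R$ that exchanges rows $i$ and $i+1$ of $Z$. In the next three lemmas, we fix $A\in\ASM_n$ and $i\in[n-1]$ and abbreviate
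\[r=\rk_A,\qquad J=I_{\tau_i(A)},\qquad \sigma=\sigma_i.\]

\begin{lemma}\label{lem:J}
The ideal $J$ is the sum of the ideals $I_{r(a,j)+1}(Z_{[a],[j]})$ with $a\neq i$. In particular, $J\subseteq I_A$ and $\sigma(J)=J$.
\end{lemma}

\begin{proof}
By \eqref{eq:tau}, each remaining summand of $J$ is either $I_{r(i+1,j)+1}(Z_{[i],[j]})$ or $I_{r(i-1,j)+2}(Z_{[i],[j]})$. The first lies in $I_{r(i+1,j)+1}(Z_{[i+1],[j]})$. The second lies in $I_{r(i-1,j)+1}(Z_{[i-1],[j]})$, as we see by expanding each minor along its last row. Finally, $\sigma$ preserves $I_t(Z_{[a],[j]})$ whenever $a\neq i$.
\end{proof}

Thus, $I_A$ is generated by $J$ and the minors of $Z_{[i],[j]}$ of size $r(i,j)+1$, for those $j$ with $r(i,j)<\rk_{\tau_i(A)}(i,j)$. By \eqref{eq:rank} and \eqref{eq:tau}, such a $j$ satisfies
\begin{equation}\label{eq:jump}
r(i-1,j)=r(i,j)=r(i+1,j)-1.
\end{equation}
By the first equality, the minors that avoid row $i$ already belong to $J$. Call the minors that use row $i$ the \dfn{extra generators}. Together with $J$, they generate $I_A$.

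\begin{lemma}\label{lem:identity}
If $f$ and $g$ are extra generators, then $\sigma(f)\,g\equiv f\,\sigma(g)\pmod J$.
\end{lemma}

\begin{proof}
Say $f$ comes from $Z_{[i],[j]}$ and $g$ comes from $Z_{[i],[j']}$. By symmetry, we may assume $j\leq j'$. For $a\in[n]$, let $f_a$ be the determinant obtained from $f$ by replacing its last row, which is taken from row $i$ of $Z$, with the corresponding entries of row $a$. Then $f_i=f$ and $f_{i+1}=\sigma(f)$. For $a<i$, we have $f_a\in I_{r(i-1,j)+1}(Z_{[i-1],[j]})\subseteq J$ by \eqref{eq:jump}. Expanding $f_a$ along its last row shows that the column vector $(f_a)_{a\in[n]}$ is an $R$-linear combination of the first $j$ columns of $Z$.

Append this vector to $Z$ as a final column. Let $D$ be the minor of the enlarged matrix that uses the rows of $g$ together with row $i+1$, and the columns of $g$ together with the appended column. By \eqref{eq:jump}, its size is $r(i,j')+2=r(i+1,j')+1$. Linearity in the last column gives
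\[D\in I_{r(i+1,j')+1}(Z_{[i+1],[j']})\subseteq J.\]
Expanding along the last column and discarding the terms with $a<i$ gives
\[D\equiv f_{i+1}\,g-f_i\,\sigma(g)\pmod J.\qedhere\]
\end{proof}

For example, if $I_A=(z_{1,1},z_{1,2})$ and $i=1$, then $J=(z_{1,1}z_{2,2}-z_{1,2}z_{2,1})$, and the congruence in Lemma~\ref{lem:identity} is the defining equation of this quadric.

\begin{lemma}\label{lem:iso}
If $R/J$ is Cohen--Macaulay and $\hgt J<\hgt I_A$, then $I_A/J\cong\sigma(I_A)/J$ as $R$-modules.
\end{lemma}

\begin{proof}
We work in $R/J$. Let $g_1,\ldots,g_m$ be the extra generators. The two modules are the ideals generated by the $g_p$ and by the $\sigma(g_p)$. By (C2) and the hypothesis on heights, neither ideal lies in an associated prime of $R/J$, so each has zero annihilator in $R/J$. For $h_1,\ldots,h_m\in R/J$ and each $q\in[m]$, Lemma~\ref{lem:identity} yields
\[\sigma(g_q)\sum_p h_p\,g_p=g_q\sum_p h_p\,\sigma(g_p).\]
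Hence, one of these two sums is zero if and only if the other is. The two lists of generators satisfy the same relations, so $g_p\mapsto\sigma(g_p)$ defines an $R$-linear isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We may assume $I_A\neq0$. Fix $k>\hgt I_A$, let $E=\Ext_R^k(R/I_A,R)$, and let $\mathfrak a$ be the annihilator of $E$. By (C1), it is enough to prove that $1\in\mathfrak a$. Since $I_A\subseteq\mathfrak a$, we know that $\mathfrak a\neq0$.

We first show that $\sigma_i(\mathfrak a)=\mathfrak a$ for every $i\in[n-1]$. Because $\sigma_i$ is an automorphism, $\sigma_i(\mathfrak a)$ is the annihilator of $E_i=\Ext_R^k(R/\sigma_i(I_A),R)$, so it suffices to show that $E\cong E_i$. If $\tau_i(A)=A$, then $\sigma_i(I_A)=I_A$ by Lemma~\ref{lem:J}, and we are done. Otherwise, let $J=I_{\tau_i(A)}$. As $k-1>\hgt J$, both $\Ext_R^{k-1}(R/J,R)$ and $\Ext_R^k(R/J,R)$ vanish by (C1). For $I=I_A$ and $I=\sigma_i(I_A)$, take the long exact sequence of Ext modules associated to $0\to I/J\to R/J\to R/I\to0$. Together with Lemma~\ref{lem:iso}, these two sequences give
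\[E\cong\Ext_R^{k-1}(I_A/J,R)\cong\Ext_R^{k-1}(\sigma_i(I_A)/J,R)\cong E_i.\]
Thus, $\mathfrak a$ is stable under every permutation of the rows of $Z$.

Since $\rk_A(n,j)=j$, no generator of $I_A$ involves row $n$. Therefore, $I_A=I'R$ for an ideal $I'$ of the polynomial ring $R'$ on the first $n-1$ rows. By flat base change, $E=E'[z_{n,1},\ldots,z_{n,n}]$, where $E'=\Ext^k_{R'}(R'/I',R')$. It follows that if we expand an element of $\mathfrak a$ as a polynomial in the variables of row $n$, then all of its coefficients lie in $\mathfrak a$. By the symmetry just proved, the same is true for every row. Now start with a nonzero element of $\mathfrak a$, and pass to a nonzero coefficient with respect to each of the $n$ rows in turn. The result is a nonzero constant in $\mathfrak a$.
\end{proof}

\section{Cohen--Macaulay ASM Varieties}\label{sec:CM}

It remains to relate the height hypothesis of Theorem~\ref{thm:criterion} to the conditions in Theorem~\ref{thm:main}. The combinatorics needed for this is essentially contained in \cite{EKW25} and \cite{Def26}, but we include the proofs. By \eqref{eq:tau}, the map $\tau_i$ is idempotent, preserves Bruhat order, and satisfies $\tau_i(B)\leqb B$. When $i$ is understood, we write $w^-$ for the shorter and $w^+$ for the longer of the permutations $w$ and $s_iw$.

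\begin{lemma}\label{lem:lift}
Let $B\in\ASM_n$ and $w\in S_n$. Then $\tau_i(w)=w^-$. If $w\in\Psi(B)$, then $w^-\in\Psi(\tau_i(B))$. If $w\in\Psi(\tau_i(B))$, then $w^+\in\Psi(B)$.
\end{lemma}

\begin{proof}
The rank functions of $w^-$ and $w^+$ agree with $\rk_w$ outside row $i$. In row $i$, the matrix $w^-$ has the leftmost of the two $1$'s in rows $i$ and $i+1$ of $w$, and $w^+$ has the rightmost. Hence,
\begin{align*}
\rk_{w^-}(i,j)&=\min\{\rk_w(i-1,j)+1,\ \rk_w(i+1,j)\},\\
\rk_{w^+}(i,j)&=\max\{\rk_w(i-1,j),\ \rk_w(i+1,j)-1\}.
\end{align*}
The first formula gives the first claim, and the second claim follows because $\tau_i$ preserves Bruhat order. If $w\in\Psi(\tau_i(B))$, then $\rk_w\leq\rk_B$ outside row $i$. The second formula and \eqref{eq:rank} then give $\rk_{w^+}(i,j)\leq\rk_B(i,j)$, so $w^+\in\Psi(B)$.
\end{proof}

In particular,
\begin{equation}\label{eq:defant}
\Psi(\tau_i(B))=\{v\in S_n:w^-\leqb v\text{ for some }w\in\Psi(B)\}.
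\end{equation}
Let $c(B)=\min\{\ell(w):w\in\Psi(B)\}$. By (V1), we have $c(B)=\hgt I_B$. Note that $c(B)=0$ if and only if $B=e$.

\begin{lemma}\label{lem:drop}
Let $B\in\ASM_n$.
\begin{enumerate}[(a)]
\item If $B\neq e$, then $c(\tau_i(B))=c(B)-1$ for some $i$.
\item If $\ell$ is constant on $\min(\Psi(B))$, then $c(\tau_i(B))=c(B)-1$ for every $i$ with $\tau_i(B)\neq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The last claim of Lemma~\ref{lem:lift} shows that $c(\tau_i(B))\geq c(B)-1$. By the second claim, equality holds whenever there is a permutation $w\in\Psi(B)$ with $\ell(w)=c(B)$ and $w^-\neq w$.

For (a), take any $w\in\Psi(B)$ of length $c(B)>0$, and let $s_i$ be a left descent of $w$. For (b), the inclusion $\Psi(B)\subseteq\Psi(\tau_i(B))$ is strict because $\Psi$ is injective. Choose $v\in\Psi(\tau_i(B))\setminus\Psi(B)$. By \eqref{eq:defant}, we have $w^-\leqb v$ for some $w\in\Psi(B)$, and we may take $w$ to be minimal because $\tau_i$ preserves Bruhat order. Then $\ell(w)=c(B)$ by hypothesis, and $w^-\neq w$ because $v\notin\Psi(B)$.
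\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:drop}(a), every element of $\ASM_n$ lies above $e$ in weak order. Consider the condition
\begin{equation}\tag{$*$}
c(\tau_i(B))=c(B)-1\quad\text{whenever }B\in[e,A]_{\mathsf L}\text{ and }\tau_i(B)\neq B.
\end{equation}
Assume $(*)$. Since $c(B)=\hgt I_B$, Theorem~\ref{thm:criterion} and induction on $c(B)$ show that $R/I_B$ is Cohen--Macaulay for every $B\in[e,A]_{\mathsf L}$. By (V2), this is (iv). Next, (iv) implies (iii) by (C2), (iii) implies (ii) by (V1), and (ii) implies $(*)$ by Lemma~\ref{lem:drop}(b).

Finally, we compare $(*)$ with (i). Each operator $\tau_a$ changes the rank function only in row $a$ and never decreases it. A sequence of nontrivial steps from $B$ to $\tau_i(B)$ can therefore use only the idempotent operator $\tau_i$. Hence, the cover relations of weak order are exactly the relations $\tau_i(B)<_{\mathsf L}B$. If $(*)$ holds, then all maximal chains of $[e,A]_{\mathsf L}$ have length $c(A)$, so (i) holds. Conversely, Lemma~\ref{lem:drop}(a) provides a saturated chain of length $c(B)$ from $e$ to each $B$. If $[e,A]_{\mathsf L}$ is graded, then $B$ must have rank $c(B)$ in it, so $(*)$ holds.
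\end{proof}

\section{Components and Reducedness}\label{sec:components}

We used (V2) only for ideals $I_B$ such that $R/I_B$ was already known to be Cohen--Macaulay. By (C2), such a ring is reduced as soon as it is generically reduced. The two lemmas below therefore supply everything that we took from (V1) and (V2). We may assume for this purpose that $\mathbb K$ is algebraically closed. Our only input is the consequence of the Bruhat decomposition that $X_w$ is irreducible of codimension $\ell(w)$ for $w\in S_n$; see \cite{Ful92} or \cite[Chapter~15]{MS05}.

\begin{lemma}\label{lem:components}
The irreducible components of $X_A$ are the varieties $X_w$ with $w\in\min(\Psi(A))$.
\end{lemma}

\begin{proof}
For $v,w\in S_n$, we have $X_v\subseteq X_w$ if and only if $w\leqb v$, since $v\in X_v$. Also, $X_w\subseteq X_A$ for $w\in\Psi(A)$. It thus suffices to show that each $M\in X_A$ lies in some $X_w$ with $w\in\Psi(A)$.

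Let $\rho(i,j)$ be the rank of $M_{[i],[j]}$, and let $r(i,j)=\max\{\rho(i,j),\,i+j-n\}$. Then $r$ satisfies \eqref{eq:rank}, so $r=\rk_w$ for some $w\in\ASM_n$. We have $M\in X_w$, and $A\leqb w$ because $\rk_A(i,j)\geq i+j-n$. To see that $w$ is a permutation, suppose $w_{i,j}=-1$. Then, for some $t$,
\[r(i-1,j-1)=t-1\quad\text{and}\quad r(i-1,j)=r(i,j-1)=r(i,j)=t.\]
As $t\geq i+j-n$, this forces $\rho(i-1,j)=\rho(i,j-1)=\rho(i,j)=t$ and $\rho(i-1,j-1)<t$. So the last column of $M_{[i],[j]}$ is a linear combination of the other columns, but ceases to be one when we delete the last row. This is impossible.
\end{proof}

\begin{lemma}\label{lem:generic}
The ring $R/I_A$ is generically reduced.
\end{lemma}

\begin{proof}
Fix $w\in\min(\Psi(A))$. It suffices to show that $\operatorname{Spec}(R/I_A)$ is regular at the point $w\in X_w$. Consider an inversion of $w$, that is, a pair of $1$'s in positions $(a,b')$ and $(a',b)$ with $a<a'$ and $b<b'$. Exchanging rows $a$ and $a'$ increases $\rk_w$ by $1$ on the rectangle $a\leq i<a'$, $b\leq j<b'$ and leaves it unchanged elsewhere. The resulting permutation is not in $\Psi(A)$, since $w$ is minimal. Hence, $\rk_A(i,j)=\rk_w(i,j)$ for some $(i,j)$ in the rectangle.

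Row $a$ and column $b$ of $w_{[i],[j]}$ are zero. Take the minor of $Z$ that uses row $a$, column $b$, and the rows and columns of the $1$'s in $w_{[i],[j]}$. It belongs to $I_A$, and its differential at $w$ is $\pm dz_{a,b}$. The $\ell(w)$ inversions give distinct positions $(a,b)$, so the tangent space to $\operatorname{Spec}(R/I_A)$ at $w$ has dimension at most $n^2-\ell(w)=\dim X_w$. This proves regularity at $w$.
\end{proof}

Every $A\in S_n$ satisfies condition (ii) of Theorem~\ref{thm:main}, because the operators $\tau_i$ preserve $S_n$. We have therefore also reproved Fulton's theorem \cite{Ful92} that Schubert determinantal ideals are prime and Cohen--Macaulay.

\section{AI Usage}
This article, including its proofs, was written by Claude, a large language model. No step relies on a computer calculation.

\end{document}
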